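# Quantum corrections to the current-voltage characteristic of a tunnel junction with resonant centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the I-V characteristic of a tunnel junction with Anderson impurities in the barrier beyond the rate equations, with proven error bounds. Let $\gamma$ be the level width and $E_c$ the charging energy. The rate-equation current is correct at every bias and temperature, also below the Kondo temperature, up to an equivalent voltage of order $\gamma\ln^3(E_c/\gamma)$. For $T\gg\gamma$ we calculate the first quantum correction and find its low-temperature limit in closed form. Terms of relative order $\gamma/V$ and $\gamma/T$ cancel in the impurity average. There remain a logarithmic zero-bias peak that is not of Kondo origin, a singularity at $V=E_c/2$, and wings around the change of slope at $V=E_c$. For centers close to one electrode the high-bias voltage offset is exactly $E_c/2$, at any $\gamma$ and $T>0$.

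---

This paper concerns the current carried across a thin amorphous barrier by electrons that tunnel through localized states. Two electrons on one state repel each other with an energy $E_c$, and the resulting correlations have been observed in amorphous silicon junctions [1]. Glazman and Matveev [2] described them by rate equations, which presuppose a temperature $T$ far above the level width $\gamma$. Ivanov and Valtchinov [3] decoupled the equations of motion, an approximation restricted to temperatures above the Kondo temperature, and kept only the centers in the middle of the barrier. Their low-temperature characteristic consists of two straight segments joined at $V=E_c$. Here we treat the same model without decoupling and for centers at any position. We bound the deviation from the rate equations for all $T$, $V$ and $\gamma$, and we calculate its leading term. The main results are Eqs. (18), (19), (23), (24), (26) and (27).

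We set $\hbar=e=k_B=1$ and write $U=E_c>0$. One center and the leads $r=L,R$ are described by

$$
H=\sum_{rk\sigma}\epsilon_k^r a^\dagger_{rk\sigma}a_{rk\sigma}+H_{imp}+\sum_{rk\sigma}(T_{rk}c^\dagger_\sigma a_{rk\sigma}+{\rm H.c.}),\qquad H_{imp}=\epsilon(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow .\tag{1}
$$

The leads have Fermi functions $f_r$ with $\mu_L-\mu_R=V\ge0$. As in Ref. [3], their bands are wide and flat, so the widths $\gamma_r=\pi\sum_k|T_{rk}|^2\delta(\omega-\epsilon_k^r)$ are constant. We put

$$
\gamma=\gamma_L+\gamma_R,\quad a=p_L=\gamma_L/\gamma,\quad b=p_R=\gamma_R/\gamma,\quad f=af_L+bf_R,\quad g=f_L-f_R .
$$

The two levels are $\epsilon_1=\epsilon$ and $\epsilon_2=\epsilon+U$, and $E=\epsilon_1+\epsilon_2$. A subscript $j=1,2$ on a function of energy denotes its value at $\epsilon_j$, and $\bar j=3-j$. We also use $\lambda=\ln(3+U/\gamma)$ and $\tau=\max(T,\gamma)$. The letter $C$ stands for numerical constants independent of all parameters.

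For wide bands the Heisenberg equation has the input-output form [4]

$$
i\dot c_\sigma=(\epsilon+Un_{-\sigma}-i\gamma)c_\sigma+\sqrt{2\gamma}\,\psi_\sigma(t).\tag{2}
$$

The incoming field is Gaussian, with $\{\psi_\sigma(t),\psi^\dagger_\sigma(t')\}=\delta(t-t')$ and $\frac12\langle[\psi_\sigma^\dagger(t'),\psi_\sigma(t)]\rangle=k(t-t')$, where

$$
k(t)=\int\frac{d\omega}{2\pi}\Big(f-\frac12\Big)e^{-i\omega t}=\frac{iT}{2\sinh\pi Tt}\sum_rp_re^{-i\mu_rt}.\tag{3}
$$

The outgoing field $\psi^{out}_\sigma=\psi_\sigma-i\sqrt{2\gamma}\,c_\sigma$ is also a canonical Fermi field. By causality, $c_\sigma(t)$ and $c^\dagger_\sigma(t)$ anticommute with the incoming fields at later times and with the outgoing fields at earlier times. Averages refer to any spin-symmetric stationary state that arises as a limit of time averages after the tunneling is switched on. We do not need this state to be unique.

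We begin with the Green's function, for which we need one estimate. Let $O$ be an impurity operator and $O^0(t)$ its evolution under $H_{imp}$ alone. Then, in operator norm,

$$
\|O(t)-O^0(t)\|\le\rho(t)\|O\|,\qquad \rho(t)=C\min\{1,\sqrt{\gamma\lambda|t|}\}.\tag{4}
$$

To prove this, subtract from $O(t)$ both $O^0(t)$ and the term of first order in the tunneling. Call $\delta(t)$ the largest norm of the remainder for $\|O\|\le1$. The first-order term consists of finitely many impurity operators multiplied by the fields $\sqrt{2\gamma}\int_0^te^{i\epsilon_jt'}\psi_\sigma dt'$ or their adjoints, which have norm $\sqrt{2\gamma t}$. For $t\le1/(U+\gamma)$ we remove the phase $e^{-i\epsilon t}$ from Eq. (2) and iterate its integral form, which gives $\delta\le C\gamma t$.

Longer intervals are cut in half, as in Young's theory of integration [5]. The evolution over the first half preserves norms and does not act on the fields of the second half. Hence

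$$
\delta(2t)\le2\delta(t)+C\sqrt{\gamma t}\,\big[\sqrt{\gamma t}+\delta(t)\big].\tag{5}
$$

Each doubling multiplies $\delta/\gamma t$ by at most $1+C\sqrt{\gamma t}$ and adds $C$. Up to $t=1/\gamma$ there are at most $C\lambda$ doublings, and the product of the factors is bounded. Thus $\delta\le C\gamma\lambda t$. Together with the trivial bound $2\|O\|$, this proves Eq. (4).

Let $Y=c^\dagger_\uparrow(0)$ and $B=n_\downarrow c_\uparrow$. For $t>0$ define $G(t)=-i\langle\{c_\uparrow(t),Y\}\rangle$ and $F(t)=-i\langle\{B(t),Y\}\rangle$. The lead field at the center is $(\psi+\psi^{out})/2$, and symmetric ordering gives

$$
i\dot B=(\epsilon_2-3i\gamma)B+i\gamma c_\uparrow+\sqrt{\gamma/2}\,\sum_{\alpha=1}^3\{Z_\alpha,\psi_\alpha\}.\tag{6}
$$

Here $Z_\alpha=(n_\downarrow,\ c_\uparrow c^\dagger_\downarrow,\ c_\uparrow c_\downarrow)$ and $\psi_\alpha=(\psi_\uparrow,\psi_\downarrow,\psi^\dagger_\downarrow)$. Correspondingly we put $c_\alpha=(c_\uparrow,c_\downarrow,c^\dagger_\downarrow)$ and $k_\alpha=(k,k,k^*)$.

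Take Laplace transforms at $z=\omega+i\eta$, with $x=z-\epsilon_1$, $y=z-\epsilon_2$ and $n=\langle n_\sigma\rangle$:

$$
(x+i\gamma)G=1+UF,\qquad yF=n+M,\qquad M=Q+i\gamma(G-3F).\tag{7}
$$

The function $Q$ comes from the last term of Eq. (6). By causality $\langle\{\{Z_\alpha,\psi_\alpha\},Y\}\rangle=\langle[O,\psi_\alpha(t)]\rangle$ with $O=[Y,Z_\alpha(t)]$. Wick's theorem gives

$$
\tfrac12\langle[O,\psi(t)]\rangle=\int dt'\,k(t-t')\langle\{\psi(t'),O\}\rangle ,
$$

and the same holds for $\psi^\dagger$ with $k\to-k^*$. Substituting $\psi=\psi^{out}+i\sqrt{2\gamma}\,c$, we obtain the exact relation

$$
\frac{Q(t)}{2\gamma}=\sum_\alpha\int_{-\infty}^0dt'\,k_\alpha(t-t')\langle\{c_\alpha(t'),[Y,Z_\alpha(t)]\}\rangle-\sum_\alpha\int_0^tdt'\,k_\alpha(t-t')\langle\{Y,[c_\alpha(t'),Z_\alpha(t)]\}\rangle .\tag{8}
$$

The logarithmic divergences at $t'=t$ cancel between $\alpha=2$ and $\alpha=3$. They can be regularized by damping $f_r-\frac12$ symmetrically at high energies.

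In the second integral we replace $c_\alpha(t')$ by its free evolution backward from $t$. The error is at most $C\int_0^t|k|\rho\,du$. Since $[c_\alpha,Z_\alpha]=(0,-c_\uparrow,-c_\uparrow)$, the second term of Eq. (8) becomes $\sum_j\zeta_j(t)\langle\{Y,(P_jc_\uparrow)(t)\}\rangle$, where $P_1=1-n_\downarrow$, $P_2=n_\downarrow$ and

$$
\zeta_j(t)=\int_0^tdu\,\big[k(u)e^{i\epsilon_ju}+k^*(u)e^{-i\epsilon_{\bar j}u}\big],\qquad|\zeta_j|\le C\ln(3+Ut).\tag{9}
$$

The bound holds because $2\,{\rm Re}(ke^{i\epsilon_ju})$ gives a bounded Dirichlet integral, while the rest of the integrand is smaller than $\min(U,2/u)$.

The first integral of Eq. (8) is at most $C\int_t^\infty|k|\,du$. For $T<\gamma$ we treat the part $t'<-1/\gamma$ separately. Since $\sqrt{2\gamma}\,c_\alpha$ is a difference of two canonical fields, this part is at most $C\gamma^{-1/2}(\int_{1/\gamma}^\infty|k|^2du)^{1/2}\le C$. Therefore, for all $T\ge0$,

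$$
|Q(t)|\le C\gamma\ln\big[3+(U+\gamma)t+1/\tau t\big].\tag{10}
$$

Let a subscript 0 denote the result of evolving all impurity operators freely from time zero, while keeping the exact $n$. With $w_1=1-n$, $w_2=n$ and $m=w_1-w_2$, we have $G_0=w_1/x+w_2/y$ and $F_0=n/y$. For $T>0$,

$$
\frac{Q_0(t)}{2\gamma}=\sum_jw_j\Big\{e^{-i\epsilon_jt}\Big[\zeta_j(t)+\int_t^\infty ke^{i\epsilon_ju}du\Big]+e^{-i\epsilon_{\bar j}t}\int_t^\infty k^*e^{-i\epsilon_ju}du\Big\}.\tag{11}
$$

Equations (4) and (9) give $|Q-Q_0|\le C\gamma[\int_0^\infty|k|\rho\,du+\rho(t)\ln(3+Ut)]$. With $\lambda_\eta=\ln[3+(U+\eta)/\tau]$, it follows for $\eta\ge\tau$ that

$$
|M|\le\frac{C\gamma\lambda_\eta}{\eta}\quad(T\ge0),\qquad|M-M_0|\le\frac{C\gamma\lambda^{3/2}}{\eta}\sqrt{\frac\gamma T}\quad(T\ge\gamma).\tag{12}
$$

For $T\ge\gamma$ the first bound also holds for $M_0$, for any $n\in[0,1]$. Defining $\gamma G_1=UM_0/xy-i\gamma G_0/x$, we can write the solution of Eq. (7) in two ways:

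$$
G-G_0=\Big[\frac1{x+i\gamma}-\frac1x\Big]+\frac U{xy}\,\frac{xM-i\gamma n}{x+i\gamma},\tag{13a}
$$

$$
G-G_0-\gamma G_1=\frac U{xy}\,\frac{x(M-M_0)}{x+i\gamma}-\frac{i\gamma^2G_1}{x+i\gamma}.\tag{13b}
$$

To make $G_1$ explicit, put $\chi(z)=\pi^{-1}\int d\omega\,(f-\frac12)/(z-\omega)$. Then $\int_0^\infty ke^{izu}du=\frac i2\chi(z)$, and we write $\chi(\omega+i0)=h-i(f-\frac12)$. The cutoff constant in $h$ drops out of all results. The transform of Eq. (11) is

$$
\frac{Q_0}\gamma=\sum_jw_j\Big[\frac{\chi_j^*}{z-\epsilon_{\bar j}}-\frac{\chi_j}{z-\epsilon_j}\Big]-\frac{mU}{xy}\chi(E-z).
$$

We shall need $G_1$ at $n=n_0\equiv f_1/(1+f_1-f_2)$, where $w_1f_1+w_2f_2=n$. There

$$
G_1=-i\Big(\frac{w_1}{x^2}+\frac{w_2}{y^2}\Big)+K\Big[w_1h_1-w_2h_2-\frac i2-m\chi(E-z)\Big],\qquad K=\frac{U^2}{x^2y^2}.\tag{14}
$$

We turn to the current through one center. In terms of the spectral function $A=-\pi^{-1}{\rm Im}\,G$, the Meir-Wingreen formula [6] and current conservation give

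$$
I(\epsilon)=\frac{4\gamma_L\gamma_R}{\gamma}J,\qquad J=\int gA\,d\omega,\qquad n=\int fA\,d\omega .\tag{15}
$$

Let $A_0$ be the spectral function of $G_0$. The last relation reads $(1+f_1-f_2)(n-n_0)=\int f(A-A_0)\,d\omega$. Eliminating $n-n_0$, we find exactly

$$
J=J_0+\int\varphi\,(A-A_0)\,d\omega,\qquad J_0=(1-n_0)g_1+n_0g_2,\qquad\varphi=g-\kappa f,\qquad\kappa=\frac{g_1-g_2}{1+f_1-f_2}.\tag{16}
$$

Thus $\varphi=\sum_rq_rf_r$, with $q_L=1-\kappa a$ and $q_R=-1-\kappa b$. Since $f_1\ge f_2$, we have $|\kappa|\le1$ and $\int|\kappa|\,d\epsilon\le2U$.

At this point we can compare with earlier work. The term $J_0$ is the rate-equation current of Glazman and Matveev [2]. The Green's function of Ref. [3] has no counterpart of the first integral in Eq. (8), although the two integrals are of the same order. Lacroix's decoupling [7] retains both, and its first-order expansion agrees with Eq. (14). Expanding around $f=\frac12$ is an idea used by Saptsov and Wegewijs [8], and error bounds based on Wick's theorem appear in Ref. [9].

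For a single dot, the current at next order is known [10], including the pair-tunneling resonance [11]. Kern [12] showed that the perturbation series converges at sufficiently weak coupling. These results do not give the characteristic of a junction, which always contains centers at resonance and, at low $T$, centers in the Kondo regime. To our knowledge, the bounds and formulas for the averaged current that follow are new.

The level energies are distributed uniformly, so a shift of $\epsilon$ with the bias is irrelevant. We denote $\int d\epsilon$ by a bar. The integrals in Eq. (16) are Matsubara sums,

$$
\int f_r(A-A_0)\,d\omega=2T\sum_{l\ge0}{\rm Re}\,(G-G_0)\big(\mu_r+i(2l+1)\pi T\big).
$$

With $\eta_l=(2l+1)\pi\tau$ and $p=0,1$, elementary estimates give

$$
\int\frac{U\,d\epsilon}{|xy|}\le C\ln\Big(1+\frac U\eta\Big),\qquad\tau\sum_l\frac{\lambda_{\eta_l}^{\,p}}{\eta_l}\ln\Big(1+\frac U{\eta_l}\Big)\le C\lambda^{2+p}.\tag{17}
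$$

The bracket in Eq. (13a) is the Lorentzian broadening of a free level. Its contribution through $g$ vanishes on integration over $\epsilon$. Its contribution through $\kappa f$ is at most $\sup_\omega\int d\epsilon\,|\kappa|\arctan(\gamma/|\epsilon-\omega|)\le C\gamma\lambda$. For $T\ge\gamma$ the other term of Eq. (13a) contributes at most $C\gamma\lambda^3$, by Eqs. (12) and (17).

For $T<\gamma$ the same bound holds if this term is integrated against Fermi functions of temperature $\gamma$. These differ from $f_r$ by less than $C\gamma^2/[(\omega-\mu_r)^2+\gamma^2]$. Each of $G$, $G_0$, $1/x$ and $1/(x+i\gamma)$ has a positive spectral density. The cost of the replacement is therefore at most $C\gamma$ times the sum of the moduli of their imaginary parts at $z=\mu_r+i\gamma$. By Eqs. (12), (13a) and (17), this sum has an $\epsilon$ integral smaller than $C\lambda^2$. We have proved that

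$$
|\bar J-\bar J_0|\le C\gamma\lambda^3\qquad\text{for all }T\ge0,\ V,\ U,\ \gamma_L,\ \gamma_R.\tag{18}
$$

Now let $T\ge\gamma$. In the same way, the two terms of Eq. (13b) contribute at most $C\gamma\lambda^{7/2}\sqrt{\gamma/T}$ and $C\gamma^2\lambda^3/T$. It remains to replace $n$ by $n_0$ in $G_1$. Equation (4) gives $|G-G_0|\le C\sqrt{\gamma\lambda}\,\eta^{-3/2}$, and hence $|n-n_0|\le C\sqrt{\gamma\lambda/T}$. The function $G_1$ is linear in $n$, with a coefficient bounded by $CU\lambda_\eta/(\eta|xy|)$. Therefore

$$
|\bar J-\bar J_0-\gamma\bar J_1|\le C\gamma\lambda^{7/2}\sqrt{\gamma/T}\qquad(T\ge\gamma),\tag{19}
$$

where $J_1=-\pi^{-1}\int\varphi\,{\rm Im}\,G_1\,d\omega$ with $G_1$ from Eq. (14). The right side is much smaller than $\gamma$ when $T\gg\gamma\lambda^7$.

We now calculate $\bar J_1$, taking $x$ and $y$ real and $n=n_0$. Use $K=x^{-2}+y^{-2}+(2/U)(x^{-1}-y^{-1})$ and set $D=h_1-h_2$. The real part of the bracket in Eq. (14) equals $w_jD$ at $\omega=\epsilon_j$. A tilde will denote the argument $E-\omega$. Then

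$$
J_1=\frac1\pi\,{\rm f.p.}\!\int d\omega\,\varphi\Big[\frac{w_1}{x^2}+\frac{w_2}{y^2}+(n+m\tilde f)K\Big]+D\frac{dJ_0}{d\epsilon}+m(\varphi_1h_2'+\varphi_2h_1')+\frac{2D}U(w_1\varphi_1-w_2\varphi_2).\tag{20}
$$

Here f.p. is the finite part, and we used $w_1\varphi_1'+w_2\varphi_2'=dJ_0/d\epsilon$.

Put $\ell=\ln|y/x|$, so that $\pi D=\int(-f')\ell\,d\omega$. The function $\Lambda=-1/x-1/y-2\ell/U$ is a primitive of $K$ and is odd under $\omega\to E-\omega$. We integrate the first term of Eq. (20) by parts in $\omega$, and the second by parts in $\epsilon$. This gives $\pi\bar J_1=\sum_r\int d\omega\,(-f_r')\int dx\,H_r$, where

$$
H_r=\big[q_r(n+m\tilde f)+p_rm\tilde\varphi\big]\Lambda-q_r\Big(\frac{w_1}x+\frac{w_2}y\Big)+p_r\Big[\frac{m\varphi_2-J_0}x+\frac{m\varphi_1+J_0}y+\frac{2\ell}U(w_1\varphi_1-w_2\varphi_2)\Big].\tag{21}
$$

Principal values are taken at the poles and at infinity. Particle-hole conjugation, combined with an exchange of the leads, shows that the term $r=R$ equals the term $r=L$ with $a\leftrightarrow b$.

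For $T\to0$ we set $\omega=\mu_L$ in $H_L$, and its coefficients become step functions of $x=\mu_L-\epsilon$. The energy $E-\omega$ lies in the bias window when $U/2<x<(V+U)/2$. With $\Xi=1/x+\ell/U$ and $\beta_a=2ab/(1+a)^2$, substitution gives:

| Range of $x$ | $(f_1,f_2)$ | $\kappa$ | $H_L$ |
|---|---|---|---|
| $x<0$ | $(0,0)$ | $0$ | $-1/x$ |
| $0<x<\min(V,U)$ | $(a,0)$ | $1/(1+a)$ | $-1/x+\beta_a\theta(2x-U)\Lambda$ |
| $V<x<U$ | $(1,0)$ | $0$ | $-1/y-\Xi$ |
| $U<x<(V+U)/2$ | $(a,a)$ | $0$ | $-1/x+2ab\Lambda$ |
| $(V+U)/2<x<V$ | $(a,a)$ | $0$ | $-1/x+(a^2+b^2)\Lambda$ |
| $\max(V,U)<x<V+U$ | $(1,a)$ | $-1/(1+b)$ | $-1/y-2\Xi/(1+b)$ |
| $x>V+U$ | $(1,1)$ | $0$ | $-1/y$ |

The poles need separate attention, because they lie inside thermally smeared steps. Up to exponentially small terms, there are three cases.

- Near $x=0$ we have $f_2=g_2=\tilde f=\tilde\varphi=0$, so $\kappa=J_0$. The coefficient of $1/x$ is $-q_L-aJ_0=-1$ throughout the step.
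- Near $y=0$ with $V<U$ we have $f_1=\tilde f=1$, $g_1=0$ and $\tilde\varphi=\varphi_1$, so $\kappa=-J_0$. The coefficient of $1/y$ is $-q_L+aJ_0=-1$ throughout the step.
- Near $y=0$ with $V>U$, the coefficient of $1/y$ passes from $-\beta_a$ to $-2ab$, as a function of $y/T$, $(\omega-\mu_L)/T$ and $a$ only. This cuts the integral off at $|y|\sim T$ and adds a constant that depends only on $a$.

The remaining integrals follow from $\int\Xi\,dx=y\ell/U$ and $\int\Lambda\,dx=-(x+y)\ell/U$. Define

$$
s=\frac1{1+a}+\frac1{1+b},\qquad\beta=\frac{2ab}{(1+a)^2}+\frac{2ab}{(1+b)^2}.
$$

In the limit $T\ll V,\,U,\,|V-U|$, the zeroth order is the two-slope law

$$
\bar J_0=V+(s-1)\min(V,U).\tag{22}
$$

The quantum correction for $V<U$ is

$$
\pi U\bar J_1=2V\ln\frac{U-V}V+2sV\ln\frac{U+V}V+\beta\,\theta(2V-U)\,(2V-U)\ln\frac V{U-V},\tag{23}
$$

and for $V>U$ it is

$$
\begin{aligned}
\pi U\bar J_1={}&2(s-1+4ab)V\ln\frac{V+U}V+2\big[(s-1)(V-U)+(1-2ab)U\big]\ln\frac{V-U}V\\
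&-(4ab-\beta)U\ln\frac UT+c_0(a)U.
\end{aligned}\tag{24}
$$

The number $c_0(a)$ does not affect the slope, and we leave it unevaluated in general. It vanishes for $ab=0$, since the coefficient of $1/y$ in the third case is then zero throughout the step. The mid-barrier centers of Ref. [3] have $s=4/3$ and $\beta=4/9$.

Equations (23) and (24) show that neither segment of the characteristic is straight.

- For $V\ll U$ the slope is raised by $[2(1+s)\gamma/\pi U]\ln(U/V)$.
- At $V=U/2$ the second derivative of $\gamma\bar J_1$ jumps by $16\beta\gamma/\pi U^2$. At this bias the pair-tunneling threshold [11] first reaches centers that conduct sequentially.
- Near $V=U$ the step in the slope acquires wings, equal to $-(2-\beta)\gamma/[\pi(U-V)]$ below and $2(1-2ab)\gamma/[\pi(V-U)]$ above.
- For $V\gg U$ the excess slope is $2\gamma U/\pi V^2$, whatever the asymmetry.

The zero-bias logarithm can be followed to any ratio $V/T$. Let $V,T\ll U$, $\mu_R=0$ and $\epsilon>(V-U)/2$. Then $f_2$, $g_2$ and $m\varphi\tilde f$ are exponentially small, and $\kappa=\varphi_1=J_0$. If $h^g$ and $D^g$ are formed from $g$ as $h$ and $D$ are from $f$, Eq. (20) reduces to

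$$
J_1=\frac d{d\epsilon}\big(DJ_0-h_1^g\big)+2J_0\Big(h_2'+\frac DU\Big)-2n\Big(h_2^{g\,\prime}+\frac{D^g}U\Big).
$$

The large corrections to the current of a single center, of relative order $\gamma/V$ or $\gamma/T$, all lie in the total derivative. This derivative and the terms with $h_2'$ and $h_2^{g\,\prime}$ integrate to $O(V/U)$. Where $J_0$ is concentrated we have $\pi D\simeq\ln[U/(V+T)]$. For $V+T\ll-\epsilon\ll U$ we have $n\simeq\frac12$ and $\pi D^g\simeq V/\epsilon$. Adding the particle-hole conjugate half of the $\epsilon$ axis, we obtain

$$
\pi U\bar J_1=2(V+\bar J_0)\ln\frac U{V+T}+O(V).\tag{25}
$$

This agrees with Eq. (23) for $V\gg T$. For $V\ll T$ one has $\bar J_0=2V\ln2$. The logarithm appears at order $\gamma_L\gamma_R$ in the current, one order earlier than the Kondo logarithm [13]. It is also distinct from the Kondo growth of the junction conductance at $T\ll\gamma$ found by Glazman and Raikh [14].

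Next we sum over the position $X$ of the center in a barrier of thickness $d$ and area $S$. As in Ref. [3], $\gamma_L=\gamma_0e^{-2X/\xi}$ and $\gamma_R=\gamma_0e^{-2(d-X)/\xi}$. For a density of states $\nu$, the current is

$$
I=4S\nu\gamma_*^2\int_0^d dX\,\frac{\bar J}{\gamma},\qquad\gamma_*=\gamma_0e^{-d/\xi},
$$

with $\gamma=\gamma_*/\sqrt{ab}$ and $|dX|=\xi\,da/4ab$.

Let $d\to\infty$ with the other parameters fixed and $T>0$. Equations (18) and (19) give $\bar J/\gamma=\bar J_0/\gamma+\bar J_1+O(\gamma^{1/3})$, and the last term has a bounded integral over $X$. The function $\bar J_1$ is smooth in $a$ and symmetric under $a\leftrightarrow b$, so $\bar J_1-\bar J_1|_{b=0}$ also has a bounded integral. Hence

$$
I=\pi S\nu\xi\gamma_*\left[\frac1\pi\int_0^1\frac{da}{\sqrt{ab}}\,\bar J_0+\frac{4\gamma_*d}{\pi\xi}\,\bar J_1\big|_{b=0}+O(\gamma_*)\right].\tag{26}
$$

At low temperature the first term in the bracket is the rate-equation result $V+(\sqrt2-1)\min(V,U)$. The second is given by Eqs. (23) and (24) with $s=\frac32$ and $ab=\beta=c_0=0$. For $T\ll V\ll U$ it equals $(20\gamma_*d/\pi^2\xi U)\,V\ln(U/V)$ to logarithmic accuracy.

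The correction is enhanced by $d/\xi$ because the whole barrier contributes to it, so it cannot be obtained from mid-barrier centers alone. It has the same exponential dependence on $d$ as direct tunneling, which Eq. (1) does not include. By Eq. (18), the first term of the bracket alone is accurate to $O(\gamma_*d^4/\xi^4)$, uniformly in $V$ and in $T\ge0$.

The strongly asymmetric centers that dominate the correction also obey an exact sum rule. To lowest order in $\gamma_R$ such a center is in equilibrium with the emitter, and $J=n-\int f_RA\,d\omega$, where $n$ is again the exact occupation. Take $\mu_L=0$, $T>0$ and any $\gamma/U$. Let $N(\epsilon)$ be the occupation at $U=0$, so that $\int[N(\epsilon)-N(\epsilon+V)]\,d\epsilon=V$.

The grand potential satisfies $\partial_\epsilon\Omega=2n$ and $\partial_U\Omega=\langle n_\uparrow n_\downarrow\rangle$. The latter goes from 1 to 0 as $\epsilon$ goes from $-\infty$ to $\infty$, so $\int(n-N)\,d\epsilon=-U/2$. The equations of motion in both time arguments give

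$$
G=\frac1{x-Un+i\gamma}+\frac{U^2\Phi}{(x-Un+i\gamma)^2},
$$

where $\Phi$ is the Green's function of $(n_\downarrow-n)c_\uparrow$ and obeys $|\Phi|\le n(1-n)/\eta$. When $V\to\infty$ at fixed $\epsilon+V$, we have $n\to1$. Dominated convergence in the Matsubara sum then yields

$$
\int d\epsilon\,\Big[\int f_RA\,d\omega-N(\epsilon+V)\Big]\to\int d\epsilon\,[N(\epsilon+U)-N(\epsilon)]=-U .
$$

Combining the three integrals, we find

$$
\lim_{V\to\infty}(\bar J-V)=U/2\qquad(b=0).\tag{27}
$$

Heating therefore rounds the change of slope but leaves the excess current of these centers unchanged. Equation (27) also checks the expansion independently. For $b=0$, Eq. (22) already gives $U/2$, and Eq. (24) indeed vanishes as $V\to\infty$.

We have taken the widths to be constant. Ref. [3] suggested that a barrier which softens with energy might make the slope increase beyond $V=E_c$. Within the rate equations at $T=0$, this cannot happen at the kink itself. Let $\Gamma_{rj}$ be the rate between lead $r$ and level $j$, an arbitrary smooth positive function of $\epsilon$ and $V$. Put $v_1=\Gamma_{R1}/2\Gamma_{L1}$ and $v_2=\Gamma_{L2}/2\Gamma_{R2}$. The jump of the slope at $V=U$ is proportional to the current with both levels in the bias window, minus the two currents with one level in it:

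$$
\frac{\Gamma_{R1}+\Gamma_{L2}}{1+v_1+v_2}-\frac{\Gamma_{R1}}{1+v_1}-\frac{\Gamma_{L2}}{1+v_2}<0 .
$$

Softening can bend the characteristic upward, but the jump remains downward.

To summarize, the rate-equation characteristic of a junction with Anderson centers holds down to $T=0$ within the error (18). Its first quantum correction is given by Eqs. (23)–(26), and asymmetric centers obey the exact relation (27). The correction has been established for $T\gg\gamma\lambda^7$, with bounds on the current rather than on its derivatives. For $T\lesssim\gamma$ we have not determined it, and the shape of the Kondo peak at $V\lesssim\gamma$ lies below the resolution of Eq. (18).
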